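\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}}

\title[Center-unstable disks in s-transverse laminations]{A short proof that s-transverse laminations contain center-unstable disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider strong unstable laminations of $C^{1+}$ diffeomorphisms with $1$-dimensional center. Avila, Crovisier and Wilkinson proved that such a lamination contains a center-unstable disk if it is s-transverse and has the SH property. We give a short proof of their theorem, in the same generality.

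The proof rests on one inequality: under iteration, the distance to the lamination grows no faster than center vectors do. It uses no holonomy maps and no fake foliations, and the SH property enters only in the last step.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $f$ be a diffeomorphism of a Riemannian manifold $M$, and let $\Lambda$ be a nonempty compact invariant set with a partially hyperbolic splitting $E^{uu}\oplus E^c\oplus E^s$, where $\dim E^c=1$. When $\Lambda$ is a union of strong unstable leaves, it is called an invariant \emph{uu-lamination}. Such a set fills the direction $E^{uu}$, and one would like to know when it has to fill the center direction too. More precisely, when does it contain a \emph{$cu$-disk}, that is, a $C^1$ embedded disk whose tangent space is $E^{uu}\oplus E^c$ at each point?

This question lies behind the study of minimality of strong foliations. Among robustly transitive partially hyperbolic diffeomorphisms with $1$-dimensional center, at least one strong foliation is minimal on a $C^1$ open and dense subset \cite{BDU,HHU}. Pujals and Sambarino \cite{PS} introduced a weak form of center expansion, the SH property, under which minimality of the strong stable foliation is robust. Avila, Crovisier and Wilkinson found a mechanism that works for the other foliation. They introduced a crossing condition, s-transversality, and proved the following theorem, which is the central result of their paper \cite[\S1.5]{ACW}.

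\begin{maintheorem}[Avila--Crovisier--Wilkinson]\label{t.main}
Suppose that $f$ is $C^{1+}$ and that $\Lambda$ is an invariant uu-lamination with $1$-dimensional center. If $\Lambda$ is s-transverse and has the SH property, then there is a nonempty hyperbolic set $K_0$ whose unstable bundle is $E^{uu}\oplus E^c$ and whose unstable manifolds all lie in $\Lambda$. In particular, there is a $cu$-disk in $\Lambda$.
\end{maintheorem}

The theorem assumes neither dynamical coherence nor partial hyperbolicity outside $\Lambda$. The results of \cite{ACW} on robust minimality of the strong unstable foliation are deduced from it. Crovisier and Potrie \cite{CP} have since used it to show that, $C^1$ open and densely, a partially hyperbolic diffeomorphism with $1$-dimensional center is robustly transitive or has a trapping region. To our knowledge, the only proof so far is the one in \cite{ACW}.

That proof is a drift argument, which builds nearly evenly spaced points of $\Lambda$ in a center plaque, one point at a time. Each step moves the configuration by a strong unstable holonomy, then by a substitute for the stable holonomy made from fake foliations, and then to a point given by the SH property. The configuration is next expanded to a definite size, and a limit is taken so that all its points lie in $\Lambda$ again. Each of the three moves requires its own distortion estimate \cite[\S\S4--6]{ACW}.

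In the proof given here, the points are not required to lie in $\Lambda$. We only ask that their distance to $\Lambda$ be small compared with the size of the configuration. This condition is preserved by forward iteration, because the distance to a uu-lamination grows at most at the center rate (Lemma~\ref{l.distance}). It is also preserved by small displacements, and together these two facts replace the holonomies. Moreover, the new point need not be produced from the crossing and then adjusted to the others. We prescribe its position in the plaque, and the definition of s-transversality puts it on a stable manifold of $\Lambda$ (Proposition~\ref{p.hitting}). The whole induction then takes place at small scales and does not involve the SH property.

Two ideas are taken from \cite{ACW}. One is to gain a point at each step from the crossing and the stable contraction. The other is to wait until a tiny strong unstable disk has become large before choosing a point in it \cite[\S5.2]{ACW}. The patterns of Section~\ref{s.proof} are modeled on Furstenberg's microsets \cite{Fu} and on the approximate arithmetic patches of \cite{FY}, and Definition~\ref{d.hitting} is in the spirit of blenders \cite{BD}. No result of \cite{ACW} is used. Apart from the strong stable manifold theorem and invariance of domain, we rely only on the classical facts stated in Section~\ref{s.prelim}.

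\section{s-transversality, the SH property and a more general statement}\label{s.statements}

Throughout, $f$ is a $C^{1+}$ diffeomorphism, meaning that $Df$ is locally H\"older continuous. The set $\Lambda=f(\Lambda)$ is compact and nonempty, and carries a continuous invariant splitting
\[T_\Lambda M=E^{uu}\oplus E^c\oplus E^s,\qquad \dim E^c=1.\]
Write $\mu_n(x)=\|Df^n|_{E^c(x)}\|$ and $\mu=\mu_1$. Partial hyperbolicity means that there are $N\geq 1$ and $\nu\in(0,1)$ such that, for all $x\in\Lambda$,
\begin{equation}\label{e.ph}
\begin{split}
\|Df^N|_{E^s(x)}\|&<\nu\min\{1,\mu_N(x)\},\\
\|Df^{-N}|_{E^{uu}(f^Nx)}\|&<\nu\min\{1,\mu_N(x)^{-1}\}.
\end{split}
\end{equation}
We assume that the strong unstable leaf $\W^{uu}(x)$ lies in $\Lambda$ for every $x\in\Lambda$. Leaves carry their intrinsic metric and topology, and $\W^{uu}(x,R)$ is the open ball of radius $R$ about $x$ in its leaf. The local manifolds $\W^{uu}_{loc}(x)$ and $\W^s_{loc}(x)$ are closed disks of a fixed small radius $\eps_0$. They depend continuously on $x\in\Lambda$ in the $C^1$ topology. We set $\W^s_{loc}(X)=\bigcup_{y\in X}\W^s_{loc}(y)$ for $X\subset\Lambda$.

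\subsection{Brushes and s-transversality}
We recall the definitions of \cite[\S\S1.2, 1.3, 4.2]{ACW}. The \emph{brush} of $x\in\Lambda$ is the compact set $Br(x)=\W^s_{loc}(\W^{uu}_{loc}(x))$. Let
\[U_\tau(x)=B(x,\tau)\setminus Br(x).\]
For $\tau\ll\eps_0$, the \emph{component} of a point of $U_\tau(x)$ consists of the points of $U_\tau(x)$ that can be reached from it by a path in $U_{\eps_0/C_0}(x)$. Here $C_0>1$ is a fixed constant whose value will not matter. Components are open sets.

Let $\gamma\colon[0,1]\to\W^{uu}(x)$ be a path, and let $z_i\in U_\tau(\gamma(i))$ for $i=0,1$. The points $z_0,z_1$ are \emph{on the same side relative to $\gamma$} if some path $\bar\gamma$ goes from the component of $z_0$ to the component of $z_1$ and satisfies $\bar\gamma(t)\in U_\tau(\gamma(t))$ for all $t$. Otherwise they are \emph{on different sides}.

\begin{definition}\label{d.transverse}
We call $\Lambda$ \emph{s-transverse} if, for all small $\tau>0$, each leaf of $\Lambda$ contains two paths $\gamma,\gamma'$ such that $d(\gamma(t),\gamma'(t))<\tau$ for all $t$, and such that $\gamma'(0)\in U_\tau(\gamma(0))$ and $\gamma'(1)\in U_\tau(\gamma(1))$ are on different sides relative to $\gamma$.
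\end{definition}

\subsection{The SH property}
The following notion is due to Pujals and Sambarino \cite{PS}.\footnote{In \cite[\S1.4]{ACW} it is written in terms of $Df^{-n}$. The inequality displayed there is to be read along the orbit of $y$, with bound $C\lambda_{SH}^{-n}$. Allowing $n=0$ or $\ell=0$ only affects the constant.}

\begin{definition}\label{d.SH}
The lamination $\Lambda$ has the \emph{SH property} if, for some $R,c>0$ and $\lambda>1$, every disk $\W^{uu}(x,R)$, $x\in\Lambda$, meets the set
\[K=\{y\in\Lambda:\ \mu_n(f^\ell y)\geq c\lambda^n\text{ for all }n,\ell\geq 0\}.\]
\end{definition}

The set $K$ is compact and $f(K)\subset K$. Hence $H=\bigcap_{n\geq0}f^n(K)$ is a compact invariant hyperbolic set, with unstable bundle $E^{uu}\oplus E^c$.

\subsection{A criterion for containing a $cu$-disk}
We need only one consequence of s-transversality: a large strong unstable disk cannot be moved off $\W^s_{loc}(\Lambda)$ by a small perturbation.

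\begin{definition}\label{d.hitting}
The lamination $\Lambda$ has the \emph{hitting property} if there are $R,\chi>0$ such that the following holds for all $x\in\Lambda$. If $\sigma\colon\W^{uu}(x,R)\to M$ is continuous and $d(\sigma(z),z)<\chi$ for all $z$, then the image of $\sigma$ meets $\W^s_{loc}(\Lambda)$.
\end{definition}

\begin{proposition}\label{p.hitting}
If $\Lambda$ is s-transverse, then it has the hitting property.
\end{proposition}

\begin{proof}
Fix a small $\tau$ and a point $x_0\in\Lambda$, and take $\gamma,\gamma'$ in $\W^{uu}(x_0)$ as in Definition~\ref{d.transverse}. Choose $\chi>0$ so small that every path $\bar\gamma$ uniformly $2\chi$-close to $\gamma'$ satisfies $d(\bar\gamma(t),\gamma(t))<\tau$ for all $t$, and has its endpoints in the same components as those of $\gamma'$. The endpoints of $\gamma'$ are on different sides. So for each such $\bar\gamma$ there is $t$ with
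\[\bar\gamma(t)\in Br(\gamma(t))\subset\W^s_{loc}(\Lambda).\]

The path $\gamma'$ lies in a disk $f^n(\W^{uu}_{loc}(f^{-n}x_0))$, and this disk varies continuously with $x_0$. Hence there is $R$ such that, for all $x\in\Lambda$ near $x_0$, the disk $\W^{uu}(x,R)$ contains a path $\gamma''$ uniformly $\chi$-close to $\gamma'$. Taking $\bar\gamma=\sigma\circ\gamma''$ gives the required property at these points $x$. Now cover $\Lambda$ by finitely many such neighborhoods, and take the largest $R$ and the smallest $\chi$.
\end{proof}

Theorem~\ref{t.main} is therefore a special case of the following.

\begin{maintheorem}\label{t.hitting}
If $\Lambda$ has the hitting property and the SH property, then the conclusions of Theorem~\ref{t.main} hold.
\end{maintheorem}

\section{Background on partial hyperbolicity}\label{s.prelim}

All the estimates $O(\cdot)$ and $o(\cdot)$ below are uniform over $\Lambda$.

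\subsection{Choice of metric}
Changing the metric, while keeping the sets $\W^s_{loc}(x)$, only changes the constants in the hypotheses of Theorem~\ref{t.hitting}. We use two standard facts to choose a convenient one.
\begin{itemize}
\item[--] There is a smooth Riemannian metric for which \eqref{e.ph} holds with $N=1$ and some $\nu<1$ \cite{Go}.
\item[--] The bundles $E^{uu},E^c,E^s$ are H\"older continuous on $\Lambda$, by the H\"older section theorem (see \cite{HPS,PSW}).
\end{itemize}
Let $\alpha\in(0,1)$ be a H\"older exponent for these bundles and for $Df$. Keep the inner product on each of the three bundles, and declare the bundles orthogonal. This defines an $\alpha$-H\"older inner product on $T_\Lambda M$. Extend it to an $\alpha$-H\"older Riemannian metric on $M$, by extending its coefficients in charts and using a partition of unity.

From now on, norms $|\cdot|$, distances and radii refer to this metric. Thus \eqref{e.ph} holds with $N=1$, the splitting is orthogonal, and $\log\mu$ is $\alpha$-H\"older. We put $L=\max\{1,\sup\mu\}$.

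\subsection{Local coordinates}
For $x\in\Lambda$ and small $v\in T_xM$, we write $x+v$ for $\exp_x(v)$, where $\exp$ is the exponential map of the smooth metric. Since the new metric and $Df$ are $\alpha$-H\"older,
\begin{align}
d(x+v,x+v')&=(1+O(r^\alpha))\,|v-v'|\quad\text{if }|v|,|v'|\leq r,\label{e.dist}\\
f(x+v)&=f(x)+\big(Df(v)+O(|v|^{1+\alpha})\big).\label{e.taylor}
\end{align}

\subsection{Center plaques}
Each of the two bundles of a dominated splitting over a compact invariant set has a \emph{plaque family} \cite[Theorem 5.5]{HPS}. This is a $C^1$-continuous family of $C^1$ disks, one through each point $x$ and tangent to the bundle at $x$, such that $f$ maps a neighborhood of uniform size of $x$ in its disk into the disk of $f(x)$.

Intersecting the plaques of $E^{uu}\oplus E^c$ with those of $E^c\oplus E^s$ gives a plaque family for $E^c$. We parametrize these arcs as graphs: for small $e\in E^c(x)$,
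\[\phi(e)=x+(e+\psi(e)),\qquad \psi(e)\in E^{uu}(x)\oplus E^s(x),\quad \psi(e)=o(|e|).\]
The map $\phi$ is continuous on a neighborhood of the zero section of $E^c$. After shrinking this neighborhood, $\phi$ is $2$-Lipschitz on each fiber. The point $f(\phi(e))$ lies in the plaque of $f(x)$, so taking center components in \eqref{e.taylor} gives
\begin{equation}\label{e.plaque}
f(\phi(e))=\phi\big(Df(e)+O(|e|^{1+\alpha})\big).
\end{equation}
For $e\in E^c(x)$ we write $e_j=Df^j(e)$, so that $|e_j|=\mu_j(x)|e|$.

\subsection{Stable and unstable manifolds}\label{ss.manifolds}
Let $y\in\Lambda$, $w\in\W^s_{loc}(y)$ and $d_j=d(f^jw,f^jy)$. Local stable manifolds shrink uniformly under iteration and are tangent to $E^s$ at their centers. With \eqref{e.ph}, this gives a uniform constant $C_s$ such that
\begin{equation}\label{e.stable}
d_{j+1}\leq\big(\|Df|_{E^s(f^jy)}\|+o(1)\big)\,d_j\ \text{ as }j\to\infty,
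\qquad d_j\leq C_s\nu^j\ \text{ for }j\geq0.
\end{equation}

We also use the unstable manifold theorem for the hyperbolic set $H$ \cite[\S6.4]{KH}. It provides $\eps_1>0$ and a continuous family of $C^1$ embedded disks $\W^u_{loc}(x)$, $x\in H$, of dimension $\dim E^{uu}+1$, with the following properties.
\begin{itemize}
\item[--] $\W^u_{loc}(x)$ contains in its interior every point whose backward orbit stays $\eps_1$-close to that of $x$.
\item[--] $f^{-n}$ maps $\W^u_{loc}(x)$ into $\W^u_{loc}(f^{-n}x)$ and contracts its tangent vectors at a uniform exponential rate.
\item[--] The unstable manifold of $x$ is $\W^u(x)=\bigcup_{n\geq0}f^n(\W^u_{loc}(f^{-n}x))$.
\end{itemize}

\section{A sketch of the argument}

This section is only a guide, and is not used later. Take a very short center arc through a point of $\Lambda$, and mark finitely many points on it. The \emph{error} of a marked point is its distance to $\Lambda$ divided by the length of the arc. Up to distortion, errors do not increase under iteration while the arc is short (Section~\ref{s.prep}).

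Sliding the arc along $\W^{uu}$ by a small fraction of its length hardly changes the errors. After some iterations, the set of positions reached in this way covers a strong unstable disk of radius $R$, while the arcs are still short (Lemma~\ref{l.spread}). By the hitting property, one of these arcs has a prescribed marked point on $\W^s_{loc}(\Lambda)$. Under further iteration, the error of that point becomes small before the arc becomes long (Proposition~\ref{p.add}).

We do this for each marked point in turn. Finally we slide the arc to a point of $K$, and iterate until it has a definite length.

\section{Preparation: the distance to the lamination}\label{s.prep}

Let $h(w)=d(w,\Lambda)$. This function is $1$-Lipschitz.

\subsection{The basic inequality}

\begin{lemma}\label{l.distance}
If $x\in\Lambda$ and $w\in M$ are close, then
\[h(f(w))\leq\big(1+O(d(x,w)^\alpha)\big)\,\mu(x)\,h(w).\]
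\end{lemma}

\begin{proof}
The leaf through a point $z\in\Lambda$ lies in $\Lambda$ and is tangent to the $\alpha$-H\"older bundle $E^{uu}$. Hence $h(z+u)=O(|u|^{1+\alpha})$ for $u\in E^{uu}(z)$.

Let $y\in\Lambda$ be a point nearest to $w$. Write $w=y+v$ and $v=v^{uu}+v^c+v^s$. By \eqref{e.dist}, \eqref{e.taylor} and the previous remark,
\begin{align*}
h(f(w))&\leq d\big(f(w),\,f(y)+Df(v^{uu})\big)+h\big(f(y)+Df(v^{uu})\big)\\
&\leq|Df(v^c+v^s)|+O(|v|^{1+\alpha})\\
&\leq\mu(y)|v|+O(|v|^{1+\alpha}).
\end{align*}
The last line uses \eqref{e.ph} and the orthogonality of the splitting. Now $h(w)\leq d(x,w)$, so $|v|=(1+O(d(x,w)^\alpha))\,h(w)$ by \eqref{e.dist}. Also $d(x,y)\leq2d(x,w)$, so $\mu(y)=(1+O(d(x,w)^\alpha))\,\mu(x)$.
\end{proof}

\subsection{Distortion}

\begin{lemma}\label{l.distortion}
There are $C,s_0>0$ with $Cs_0\leq\frac12$ and the following property. Let $e\in E^c$ be nonzero and let $n\geq0$ satisfy $S:=\sum_{j=0}^n|e_j|^\alpha\leq s_0$. Then for all $p\in[-1,1]$:
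\begin{enumerate}
\item $f^n(\phi(pe))=\phi(p_ne_n)$ for some $p_n$ with $|p_n-p|\leq CS$;
\item $h(f^n(\phi(pe)))/|e_n|\leq2\,h(\phi(pe))/|e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_j=f^j(\phi(pe))$. Suppose that $j<n$ and that $w_j=\phi(p_je_j)$ with $|p_j|\leq2$. Then $w_j$ is within $4|e_j|$ of the base point of $e_j$. For a uniform constant $C$ and all small $s_0$, \eqref{e.plaque} and Lemma~\ref{l.distance} give $w_{j+1}=\phi(p_{j+1}e_{j+1})$ with
\[|p_{j+1}-p_j|\leq C|e_j|^\alpha,\qquad
\frac{h(w_{j+1})}{|e_{j+1}|}\leq(1+C|e_j|^\alpha)\,\frac{h(w_j)}{|e_j|}.\]
If $Cs_0\leq\frac12$, the bound $|p_j|\leq2$ persists up to time $n$ by induction. Summing the first inequalities gives (1). Multiplying the second ones gives (2), since $\exp(\frac12)<2$.
\end{proof}

For a nonempty set $P\subset[-1,1]$ and a small nonzero vector $e\in E^c$, define
\[\theta_P(e)=\sup_{p\in P}\frac{h(\phi(pe))}{|e|}.\]

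\begin{corollary}\label{c.transport}
For all $A,\eta>0$ there is $\delta=\delta(A,\eta)>0$ with the following property. If $e\in E^c$ and $n\geq0$ satisfy $0<|e|<\delta$ and
\[|e_j|\leq A\nu^j\quad\text{for }0\leq j<n,\]
then:
\begin{enumerate}
\item $d\big(f^n(\phi(pe)),\phi(pe_n)\big)\leq\eta|e_n|$ for all $p\in[-1,1]$;
\item $|e_n|<\eta$, and $\theta_P(e_n)\leq2\theta_P(e)+\eta$ for all $P$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $|e_{j+1}|\leq L|e_j|$, we have
\[S\leq\delta^\alpha+L^\alpha\sum_{j=0}^\infty\min\{\delta L^j,A\nu^j\}^\alpha.\]
This bound does not depend on $n$, and it tends to $0$ with $\delta$ by dominated convergence. Choose $\delta$ so that it is less than $\min\{s_0,\eta^\alpha,\eta/(2C)\}$. Both items then follow from Lemma~\ref{l.distortion} and the Lipschitz bounds for $\phi$ and $h$.
\end{proof}

\section{Construction of a $cu$-disk: proof of Theorem~\ref{t.hitting}}\label{s.proof}

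Call a nonempty set $P\subset[-1,1]$ a \emph{pattern} if, for every $\eta>0$, there is $e\in E^c$ with
\begin{equation}\label{e.pattern}
0<|e|<\eta\quad\text{and}\quad\theta_P(e)<\eta.
\end{equation}
The base point of $e$ may be anywhere in $\Lambda$. The set $\{0\}$ is a pattern, because $\theta_{\{0\}}=0$. We will show that $[-1,1]$ is one too.

\subsection{Spreading a pattern over a large disk}

\begin{lemma}\label{l.spread}
Let $P$ be a pattern and let $R,\eta>0$. Over some disk $\W^{uu}(x',R)$, $x'\in\Lambda$, there is a continuous section of $E^c$ all of whose values satisfy \eqref{e.pattern}.
\end{lemma}

\begin{proof}
It is enough to obtain \eqref{e.pattern} with $7\eta$ in place of $\eta$.

For $x\in\Lambda$, let $D_j=f^{-j}(\W^{uu}(f^jx,R))$. If $z\in D_j$ and $0\leq i\leq j$, then $d(f^iz,f^ix)\leq R\nu^{j-i}$. As $\log\mu$ is H\"older, there is $\Delta>1$, depending on $R$ but not on $x$ or $j$, such that
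\begin{equation}\label{e.Delta}
\Delta^{-1}\leq\mu_i(z)/\mu_i(x)\leq\Delta\quad\text{for }z\in D_j\text{ and }0\leq i\leq j.
\end{equation}
By \eqref{e.ph}, $\|Df^{-j}|_{E^{uu}(f^jz)}\|\leq\nu^j\min\{1,\mu_j(z)^{-1}\}$. Pulling back paths that start at $f^jx$, we get
\[D_j\subset\W^{uu}(x,r_j),\qquad\text{where }r_j=R\nu^j\min\{1,\Delta/\mu_j(x)\}.\]

Put $A=R\Delta^2/\eta$. Since $P$ is a pattern, we can choose $x$ and $e\in E^c(x)$ with $\theta_P(e)<\eta$ and with $r=|e|$ as small as we wish. In particular we take $r<\delta(A,\eta)$. Extend $e$ to a continuous section $z\mapsto e(z)$ of $E^c$ over $\W^{uu}(x,\eta r)$, of constant norm $r$. The bundle $E^c$ is uniformly continuous and $\psi(e)=o(|e|)$, so
\[d\big(\phi(pe(z)),\phi(pe)\big)\leq\eta r+o(r)\quad\text{for }|p|\leq1.\]
For small $r$ it follows that $\theta_P(e(z))<3\eta$ for all $z\in\W^{uu}(x,\eta r)$.

Let $n\geq0$ be the first time that $r_n\leq\eta r$. Then the section is defined on $D_n$. For $j<n$ we have $\eta r<R\Delta\nu^j/\mu_j(x)$, so \eqref{e.Delta} gives
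\[|Df^j(e(z))|\leq\Delta\,\mu_j(x)\,r\leq A\nu^j\quad\text{for all }z\in D_n.\]
By Corollary~\ref{c.transport}, the vectors $Df^n(e(z))$, $z\in D_n$, have norm less than $\eta$ and satisfy $\theta_P<7\eta$. They form a continuous section over $\W^{uu}(f^nx,R)$.
\end{proof}

\subsection{The inductive step}

\begin{proposition}\label{p.add}
Assume that $\Lambda$ has the hitting property. If $P$ is a pattern and $q\in[-1,1]$, then $P\cup\{q\}$ is a pattern.
\end{proposition}

\begin{proof}
Let $R,\chi$ be as in Definition~\ref{d.hitting}. Fix $\eta>0$ and put $A=C_s/\eta$. Lemma~\ref{l.spread} gives a continuous section $z\mapsto e(z)$, over a strong unstable disk of radius $R$, with
\[0<|e(z)|<\min\{\chi/2,\delta(A,\eta)\},\qquad\theta_P(e(z))<\eta.\]
The map $\sigma(z)=\phi(qe(z))$ is continuous and moves points by less than $\chi$. So for some $z$, the point $w=\sigma(z)$ belongs to $\W^s_{loc}(y)$ with $y\in\Lambda$. Write $e=e(z)$ and $d_j=d(f^jw,f^jy)$.

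Let $n\geq0$ be the first time that $d_n\leq\eta|e_n|$, with $n=\infty$ if there is none. By \eqref{e.stable},
\[|e_j|<d_j/\eta\leq A\nu^j\quad\text{for }0\leq j<n.\]
Thus Corollary~\ref{c.transport} applies at every finite time $j\leq n$.

Suppose that $n=\infty$. Item (1) of the corollary gives $d(f^jw,f^jz)\leq(2+\eta)|e_j|\to0$, and hence $d(f^jy,f^jz)\to0$. By \eqref{e.ph} and \eqref{e.stable}, we then have $d_{j+1}\leq\nu\,\mu(f^jz)\,d_j$ for large $j$. Therefore $d_j/|e_j|\to0$, which contradicts $n=\infty$.

So $n$ is finite. The corollary gives $|e_n|<\eta$ and $\theta_P(e_n)<3\eta$. Since $f^ny\in\Lambda$, it also gives
\[h(\phi(qe_n))\leq d\big(\phi(qe_n),f^nw\big)+d_n\leq2\eta|e_n|.\]
Hence $\theta_{P\cup\{q\}}(e_n)<3\eta$. As $\eta$ is arbitrary, $P\cup\{q\}$ is a pattern.
\end{proof}

\subsection{End of the proof}
Let $I=[-1,1]$ and $P_m=I\cap\frac1m\mathbb{Z}$. By Proposition~\ref{p.add} and induction, each $P_m$ is a pattern. The function $p\mapsto h(\phi(pe))/|e|$ is $2$-Lipschitz, so $\theta_I\leq\theta_{P_m}+1/m$. Therefore $I$ is a pattern.

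We now use the SH property. Apply Lemma~\ref{l.spread} to $I$, with the radius $R$ of Definition~\ref{d.SH}, and evaluate the section at a point of $K$. Letting $\eta\to0$, we get points $z_k\in K$ and nonzero vectors $e^k\in E^c(z_k)$ such that $|e^k|\to0$ and $\theta_I(e^k)\to0$.

\medskip
\noindent\emph{A center arc in $\Lambda$.}
Fix a small $\eps>0$, and let $n_k$ be the first time that $|e^k_{n_k}|\geq\eps$. This time is finite because $z_k\in K$, and $n_k\to\infty$. For large $k$ we have $|e^k_{n_k}|\leq L\eps$, so the definition of $K$ gives
\[|e^k_{n_k-i}|\leq(L\eps/c)\,\lambda^{-i}\quad\text{for }0\leq i\leq n_k.\]
If $\eps$ is small enough, independently of $k$, then Lemma~\ref{l.distortion} applies to $e^k$ at all times up to $n_k$.

Put $x_k=f^{n_k}(z_k)$. By item (1) of that lemma and the intermediate value theorem, the arc $f^{n_k}(\phi(Ie^k))$ contains
\[J_k=\{\phi(e):\ e\in E^c(x_k),\ |e|\leq\eps/2\}.\]
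By items (2) and (1), every $w\in J_k$ satisfies
\[h(w)\leq2L\eps\,\theta_I(e^k),\qquad d(f^{-i}w,f^{-i}x_k)\leq3L\eps/c\quad\text{for }0\leq i\leq n_k.\]
Pass to a subsequence such that $x_k\to x$. Then $x\in H$, since $x_k\in f^{n_k}(K)$. The arcs $J_k$ converge to $J=\{\phi(e): e\in E^c(x),\ |e|\leq\eps/2\}$. The two estimates show that $J\subset\Lambda$, and that the backward orbit of each point of $J$ stays within $3L\eps/c$ of that of $x$.

\medskip
\noindent\emph{Unstable manifolds in $\Lambda$.}
The disks $\W^{uu}(w,\eps)$, $w\in J$, lie in $\Lambda$. They also lie in $\W^u_{loc}(x)$, provided that $(3L/c+1)\eps<\eps_1$. For small $\eps$ they are pairwise disjoint: in the chart at $x$, chords of $J$ are almost parallel to $E^c(x)$, whereas chords of $\W^{uu}(w,2\eps)$ are almost parallel to $E^{uu}(x)$. Their union is thus a continuous injective image of the product of $J$ with a ball of dimension $\dim E^{uu}$. By invariance of domain, it contains a neighborhood $V\subset\Lambda$ of $x$ in $\W^u_{loc}(x)$.

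For large $n$ we have $f^{-n}(\W^u_{loc}(f^nx))\subset V$, and so $\W^u_{loc}(f^nx)\subset\Lambda$. Let $K_0$ be the $\omega$-limit set of $x$. It is a nonempty compact invariant subset of $H$, hence a hyperbolic set with unstable bundle $E^{uu}\oplus E^c$. Since $\Lambda$ is closed, it contains $\W^u_{loc}(y)$ for all $y\in K_0$. Since $\Lambda$ and $K_0$ are invariant, $\Lambda$ contains $\W^u(y)$ for all $y\in K_0$.

Finally, let $y\in K_0$. A vector tangent to $\W^u_{loc}(y)\subset\Lambda$ at any point tends to $0$ under backward iteration, so it has no component along $E^s$. Comparing dimensions, we see that $\W^u_{loc}(y)$ is a $cu$-disk. This proves Theorem~\ref{t.hitting}, and with it Theorem~\ref{t.main}. \qed

\end{document}
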